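\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
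\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Coherent systems on elliptic curves]{Hodge polynomials and retract rationality of moduli spaces of coherent systems on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coherent system, elliptic curve, Hodge polynomial, retract rational variety, division algebra}
\subjclass[2020]{Primary: 14H60; Secondary: 14E08, 16K50}

\begin{abstract}
We give a closed formula for the Hodge polynomials of the moduli spaces of $\alpha$-stable coherent systems of type $(n,d,k)$ on an elliptic curve, with or without fixed determinant. No coprimality is assumed, and $\alpha$ may be a critical value. We also prove that the spaces with fixed determinant are retract rational whenever $\gcd(n,d,k)$ is squarefree. For any value $g$ of this gcd, we show that their retract rationality implies that of the field of invariants of two $g\times g$ matrices.
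\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a complex elliptic curve. A {\it coherent system of type $(n,d,k)$} on $C$ is a vector bundle $E$ of rank $n$ and degree $d$ together with a $k$-dimensional space $V$ of sections of $E$. It is {\it $\alpha$-stable} if its $\alpha$-slope $(d+\alpha k)/n$ exceeds that of every proper subsystem. We write $G(\alpha;n,d,k)$ for the moduli space of $\alpha$-stable systems, and $G(\alpha;n,N,k)$ for the subvariety on which $\det E\simeq N$. Lange and Newstead \cite{ln1} showed that, for $n\ge2$ and $0<k<d$, these spaces are non-empty exactly when $\alpha>0$ and $(n-k)\alpha<d$.

In \cite{ln2} the same authors computed the Hodge polynomials of two families with $k=1$ and $\alpha$ non-critical. The first has $\gcd(n,d)=2$ and $\alpha$ small (Theorem 5.9), and the second has $n=2+ad$ (Theorem 6.7). The computation for general $(n,d,k)$ is part of \cite[Question 7.2]{ne}. They also proved that $G(\alpha;n,N,k)$ is rational in three cases, in each of which
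$$
g:=\gcd(n,d,k)
$$
equals $1$. In general they obtained a birational model fibred over a projective space with unirational general fibre \cite[Theorem 8.4]{ln2}, and they suggested that all these varieties might be rational.

Our aim is to treat arbitrary $g$. After passing to parabolic bundles in section 2 and collecting some facts on Hodge polynomials $\e_X(u,v)$ in section 3, we compute these polynomials in all cases in section 4. Fix real numbers $\mu>\alpha>0$ and put
$$
\Lambda:=\{(n,d,k)\in\ZZ^3\;|\; d\ge1,\ 0\le k\le d,\ d+\alpha k=\mu n\}.
$$
For a given type one takes $\mu$ to be its $\alpha$-slope; then $\mu>\alpha$ is the condition $(n-k)\alpha<d$. Write $q=uv$, let $\binom dk_q$ be the Gaussian binomial coefficient, and set
$$
b_d:=\frac{(1+u)(1+v)}{q-1}\prod_{i=1}^{d-1}\frac{(1+uq^i)(1+vq^i)}{(q^i-1)(q^{i+1}-1)}.
$$
For $\gamma=(n,d,k)\in\Lambda$ define the finite sum
\begin{multline}\label{eqB}
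B_\gamma:=\sum(-1)^s\,q^{\sum_{i<j}k_j(d_i-k_i)-n(d-d_s)}\\
\times\prod_{i=1}^s\binom{d_i}{k_i}_{\!q}b_{d_i}\;
\prod_{i=1}^{s-1}\frac{q^{(d_i+d_{i+1})\lfloor (D_i+\alpha K_i)/\mu\rfloor}}{1-q^{-d_i-d_{i+1}}}.
\end{multline}
It runs over all $s\ge1$ and all ordered decompositions $d=d_1+\dots+d_s$, $k=k_1+\dots+k_s$ with $d_i\ge1$ and $0\le k_i\le d_i$. Here $D_i=d_1+\dots+d_i$ and $K_i=k_1+\dots+k_i$. With $\Log$ the plethystic logarithm (see section 3), the result is as follows.\\

\noindent{\bf Theorem \ref{thmH}.}
{\it For all $\mu>\alpha>0$,}\\
(a) $\displaystyle\sum_{\gamma\in\Lambda}\e_{G(\alpha;\gamma)}\,t^\gamma=(1-uv)\Log\Big(1+\sum_{\gamma\in\Lambda}B_\gamma t^\gamma\Big)$;\\
(b) {\it $\e_{G(\alpha;n,d,k)}=(1+u)(1+v)\,\e_{G(\alpha;n,N,k)}$ for every $(n,d,k)\in\Lambda$.}\\

The sum \eqref{eqB} comes from solving a Harder--Narasimhan recursion, as in \cite{za} and, for parabolic bundles, \cite{hol}. The passage from semistable to stable objects is modelled on an identity of Mozgovoy and Reineke \cite{mr} for counting quiver representations over finite fields, which Mozgovoy \cite{mo} applied to vector bundles. We prove the Hodge-theoretic version that we need, with coefficients in a local system; the latter gives (b).

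Sections 5 and 6 concern birational types. Following Saltman \cite{sa}, a variety is {\it retract rational} if the identity map of a dense open subset factors through an open subset of an affine space. This property is implied by stable rationality and is strictly stronger than unirationality. For instance, it forces unramified cohomology to be trivial in all degrees. Suppose that $0<k<d$ and $G(\alpha;n,d,k)\neq\emptyset$.\\

\noindent{\bf Theorem \ref{thmR}.}
{\it If $g$ is squarefree, then\\
\emph{(1)} $G(\alpha;n,N,k)$ is retract rational;\\
\emph{(2)} the generic fibre of $\det:G(\alpha;n,d,k)\ra\Pic^d(C)$ is retract rational over the function field of $\Pic^d(C)$.}\\

\noindent{\bf Theorem \ref{thmS}.}
{\it \emph{(1)} Whether $G(\alpha;n,N,k)$ is retract rational depends only on $C$ and $g$. If it is so for two coprime values of $g$, it is so for their product.\\
\emph{(2)} If $G(\alpha;n,N,k)$ is retract rational, then so is the quotient $M_g(\CC)^2/\!/\mathrm{PGL}_g$ of the space of pairs of $g\times g$ matrices by conjugation.}\\

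The rationality question of \cite{ln2} is not settled here. The last statement shows that a positive answer would solve a classical problem on matrix invariants; see Remark \ref{remlast}.

We work with the Brauer class of the moduli space, as King and Schofield \cite{ks} and Hoffmann \cite{hof} did in their rationality theorems for genus at least $2$. We combine it with Saltman's method of lifting division algebras to local rings \cite{sa}. His results were applied to rational nodal curves in \cite{bb}. On an elliptic curve, a bundle has to be lifted along with the algebra. The main point is that the possibility of doing so depends only on the class of the bundle in a Grothendieck group (Proposition \ref{propclass}).

\section{Coherent systems and parabolic bundles}

Fix an origin $o\in C$ and real numbers $\mu>\alpha>0$, and put
$$
\theta(n,d,k):=d+\alpha k-\mu n.
$$
We apply $\theta$ to objects through their types. A coherent system with $\theta=0$ is $\alpha$-stable if and only if $\theta<0$ on all its proper subsystems.

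By a {\it parabolic bundle} we mean a pair $(F,W)$, where $F$ is a vector bundle on $C$ and $W$ is a subspace of the fibre $F_o$, carrying the weight $\alpha/\mu\in(0,1)$. Its {\it type} is
$$
(n,d,k)=(-\deg F,\ \rk F,\ \dim W).
$$
The ratio $\theta/d$ is an increasing affine function of the parabolic slope, so it defines the usual notions of stability and Harder--Narasimhan filtration \cite{ms}. The semistable parabolic bundles with $\theta=0$ form an abelian category $\mathcal C$ of finite length, closed under extensions, whose simple objects are the stable ones. Homomorphisms and extensions are computed by the sheaf of those maps $F\ra F'$ which take $W$ into $W'$. Hence $\dim\Hom-\dim\Ext^1$ is given by
\begin{equation}\label{eqchi}
\chi(\gamma,\gamma')=nd'-n'd-k(d'-k').
\end{equation}

Call a vector bundle {\it positive} ({\it negative}) if all its indecomposable summands have positive (negative) degree. The Fourier--Mukai transform $\Phi$ is an equivalence from positive to negative bundles, compatible with families (see \cite{mu}, and \cite{ht} for its earlier use in this subject). If $E$ is positive of rank $n$ and degree $d$, then $\Phi(E)$ has rank $d$ and degree $-n$, and its fibre at $x$ is $H^0(E(x-o))$. Moreover $\det E$ and $\det\Phi(E)$ correspond under an isomorphism $\Pic^d(C)\simeq\Pic^{-n}(C)$.

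\begin{prop}\label{propFM}
For $\gamma\in\Lambda$, the assignment $(E,V)\mapsto(\Phi(E),V)$ identifies $G(\alpha;\gamma)$ with the moduli space of stable parabolic bundles of type $\gamma$.
\end{prop}

\begin{proof}
For any coherent system $(E,V)$, let $E_+$ be the sum of the positive summands of $E$ and $V_+=V\cap H^0(E_+)$. The quotient has type $(n'',d'',k'')$ with $d''\le0$ and $k''\le h^0(E/E_+)\le n''$. As $\mu>\alpha$,
\begin{equation}\label{eqpos}
\theta(E,V)<\theta(E_+,V_+)\quad\text{if } E\ne E_+ .
\end{equation}
So an $\alpha$-stable system of type $\gamma$ has positive underlying bundle. A stable parabolic bundle of type $\gamma$ has parabolic slope $-1/\mu<0$, so its underlying bundle is negative. It remains to compare the two stability conditions when $E$ is positive and $F=\Phi(E)$.

Let $(F,V)$ be stable. By \eqref{eqpos} it is enough to test proper subsystems $(E',V\cap H^0(E'))$ with $E'$ positive. Then $\Phi(E')\ra F$ is injective on every fibre, and we get a proper parabolic subbundle of the same type. Hence $\theta<0$.

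Conversely let $(E,V)$ be $\alpha$-stable, let $F'\ne0$ be a subbundle of $F$, and put $V'=V\cap F'_o$. Since $F'$ is negative, its inclusion is $\Phi(f)$ for some $f:E'\ra E$. As $H^0(f)$ is injective, $\ker f$ has no sections, and so $\deg\ker f\le0$. If $E''$ is the saturation of $f(E')$, it follows that
$$
\theta(F',V')\le\theta(E'',V')\le0.
$$
Equality throughout forces $\ker f=0$ and $f(E')=E''=E$, that is $F'=F$.
\end{proof}

From now on we regard $G(\alpha;\gamma)$ as a moduli space of parabolic bundles.

\section{Hodge polynomials}

We use the sign convention of \cite{ln2}, namely
$$
\e_X(u,v)=\sum(-1)^{i+a+b}h^{a,b}(H^i_c(X))\,u^av^b.
$$
The same definition applies to stacks of finite type with affine stabilizers. The values then lie in the completion of $\QQ[u^{\pm1},v^{\pm1}]$ in which monomials of very negative total degree are small.

Let $\psi_m$ be the substitution $u\mapsto-(-u)^m$, $v\mapsto-(-v)^m$, $t^\gamma\mapsto t^{m\gamma}$. For a series $f$ in $t$ without constant term, put $\Exp f=\exp(\sum_{m\ge1}\psi_m(f)/m)$. The inverse of $\Exp$ is denoted by $\Log$.

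Let $\kappa$ be a character of finite order of $\pi_1(C)$ and $\cL_\kappa$ the corresponding local system. For $X$ equipped with a morphism $\delta:X\ra C$, we define $\e^\kappa(X)$ in the same way from $H^*_c(X,\delta^*\cL_\kappa)$, which is an eigenspace in the cohomology of a finite \'etale cover. Thus $\e^1(X)=\e_X$. On products and symmetric products we add the maps $\delta$. We need the following standard properties.
\begin{itemize}
\item $\e^\kappa$ is additive for stratifications and multiplicative for products. It is preserved by morphisms over $C$ which are equivalences on groupoids of $\CC$-points.
\item Passing to a vector bundle stack of rank $r\in\ZZ$ multiplies $\e^\kappa$ by $q^r$.
\item (Macdonald's formula) $\sum_{l\ge0}\e^\kappa(S^lX)t^l=\Exp(\e^\kappa(X)t)$.
\end{itemize}
For moduli of bundles we take $\delta(F)=(\det F)(-\deg F\cdot o)\in\Pic^0(C)=C$. This is additive in exact sequences.

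\begin{lem}\label{lemall}
For the stack of all parabolic bundles of type $(n,d,k)$, the series $\e^\kappa$ equals $\binom dk_qb_d$ if $\kappa=1$, and is zero otherwise.
\end{lem}

\begin{proof}
This stack is a Grassmann bundle over the smooth stack $\mathrm{Bun}$ of bundles of rank $d$ and degree $-n$. The latter is exhausted by open substacks of finite type whose complements have codimension tending to infinity, so $\e^\kappa(\mathrm{Bun})$ is defined as a limit. The equality $\e_{\mathrm{Bun}}=b_d$ is the genus one case of the Hodge form of the Atiyah--Bott formula \cite{ab,ek}. The rational cohomology of a fibre of $\delta$ is generated by K\"unneth components of Chern classes of the universal bundle \cite{ab}, and these classes extend to $\mathrm{Bun}$. For $\kappa\ne1$ we have $H^*(C,\cL_\kappa)=0$, so the vanishing follows from the Leray--Hirsch theorem and Poincar\'e duality.
\end{proof}

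\begin{lem}\label{lemdet}
If $\e^\kappa(G(\alpha;n,d,k))=0$ for all $\kappa\neq1$, then $\e_{G(\alpha;n,d,k)}=\e_C\cdot\e_{G(\alpha;n,N,k)}$.
\end{lem}

\begin{proof}
Write $G$ and $G_N$ for the two spaces. Tensoring parabolic bundles by line bundles of degree $0$ gives $G\simeq(G_N\times C)/C[d]$, and $\delta$ is induced, up to a translation, by multiplication by $d$ on $C$. The group $C[d]$ acts trivially on $H^*(C)$. So, as $\kappa$ runs through the characters of the covering group $C[d]$, the spaces $H_c^*(G,\delta^*\cL_\kappa)$ run through the tensor products of $H^*(C)$ with the eigenspaces of $H^*_c(G_N)$. Hence $\sum_\kappa\e^\kappa(G)=\e_C\cdot\e_{G_N}$.
\end{proof}

The next lemma is a twisted form of the power structure of \cite{glm}. Let $X$ be a quasi-projective variety over $C$. For $m\ge1$ let $V_m$ be a sum of Tate Hodge structures placed in even degrees, with Hodge series $f_m\in\ZZ((q^{-1}))$, and put $f=1+\sum f_mt^m$. Let $\mathcal V=\bigoplus_{m\geq1}V_m\otimes\delta^*\cL_\kappa^{\otimes m}$, where the variable $t$ records $m$. With $\Delta$ the union of the diagonals, define
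$$
P(f):=\sum_{l\ge0}\e\Big(H^*_c(X^l\setminus\Delta,\mathcal V^{\boxtimes l})^{S_l}\Big).
$$

\begin{lem}\label{lemconf}
If $\Log f=\sum c_mt^m$, then $P(f)=\Exp\big(\sum_mc_m\,\e^{\kappa^m}(X)\,t^m\big)$.
\end{lem}

\begin{proof}
Stratify $SX=\bigsqcup_jS^jX$ by multiplicities. Then $P(f)$ is the sum of the Hodge series of the strata, with coefficients $\bigotimes_i(V_{m_i}\otimes\cL_{\kappa,\delta(x_i)}^{\otimes m_i})$ at the point $\sum m_ix_i$. Pushing forward along the finite addition map $SX\times SX\ra SX$ gives $P(ff')=P(f)P(f')$. For $f=(1-q^at^m)^{-1}$ we have $P(f)=\sum_l\e^{\kappa^m}(S^lX)q^{al}t^{ml}$, and the assertion is Macdonald's formula. Every $f$ is a quotient of two convergent products of such series.
\end{proof}

\section{The Hodge polynomial of $G(\alpha;n,d,k)$}

For $\gamma\in\Lambda$, let $\mathfrak F^j_\gamma$ be the stack of chains
$$
0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_j=M
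$$
in $\mathcal C$ with $M$ of type $\gamma$. It is empty for $j>d$. We compute
$$
T^\kappa_\gamma:=\sum_{j\ge1}(-1)^j\e^\kappa(\mathfrak F^j_\gamma)
$$
in two ways.

\begin{prop}\label{propB}
$T^1_\gamma=B_\gamma$, and $T^\kappa_\gamma=0$ for $\kappa\ne1$.
\end{prop}

\begin{proof}
For an arbitrary type $\beta$, let $a_\beta$ and $m_\beta$ be the values of $\e^\kappa$ on the stacks of all, respectively all semistable, parabolic bundles of type $\beta$. For a sequence $\underline\gamma=(\gamma_1,\dots,\gamma_s)$ of types with sum $\gamma$, put $r(\underline\gamma)=-\sum_{i<j}\chi(\gamma_j,\gamma_i)$. With $N_i=n_1+\dots+n_i$, formula \eqref{eqchi} and partial summation give
\begin{equation}\label{eqr}
r(\underline\gamma)=\sum_{i<j}k_j(d_i-k_i)-n(d-d_s)+\sum_{i=1}^{s-1}(d_i+d_{i+1})N_i.
\end{equation}
Filtered parabolic bundles with successive quotients of types $\gamma_i$ form an iterated vector bundle stack of rank $r(\underline\gamma)$ over the product of the stacks of quotients. Therefore
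\begin{equation}\label{eqT}
T^\kappa_\gamma=\sum_{\gamma_1,\dots,\gamma_s\in\Lambda}(-1)^sq^{r(\underline\gamma)}\prod m_{\gamma_i}.
\end{equation}
In the same way, the Harder--Narasimhan filtration gives
\begin{equation}\label{eqHN}
a_\beta=\sum q^{r(\underline\beta)}\prod m_{\beta_i},
\end{equation}
summed over the sequences with sum $\beta$ along which $\theta/d$ strictly decreases.

Represent $\underline\gamma$ by the polygon with vertices $(D_i,\theta(\gamma_1+\dots+\gamma_i))$, $0\le i\le s$. Its end points lie on the horizontal axis. Call it admissible if no vertex lies below this axis, that is, if $N_i\le\lfloor(D_i+\alpha K_i)/\mu\rfloor$ for all $i$. We claim that
\begin{equation}\label{eqadm}
T_\gamma^\kappa=\sum_{\underline\gamma\ \mathrm{admissible}}(-1)^sq^{r(\underline\gamma)}\prod a_{\gamma_i}.
\end{equation}
There are finitely many choices for the $d_i$ and $k_i$, and the degrees of $a_{\gamma_i}$ and $m_{\gamma_i}$ are bounded in terms of these. So, by \eqref{eqr}, such sums over admissible sequences converge and may be rearranged.

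Substitute \eqref{eqHN} into the right hand side of \eqref{eqadm}. Each edge is replaced by a concave polygon lying above it, so only admissible polygons occur. A given admissible polygon arises once from each polygon obtained by deleting some of its strictly concave interior vertices. The signs cancel unless it has no such vertex. In that case it is convex and admissible, hence lies on the axis. What remains is \eqref{eqT}, which proves the claim.

Now insert Lemma \ref{lemall} and \eqref{eqr} into \eqref{eqadm}, and sum the geometric series in $N_1,\dots,N_{s-1}$.
\end{proof}

\begin{prop}\label{propExp}
$\displaystyle 1+\sum_{\gamma\in\Lambda}T^\kappa_\gamma t^\gamma=\Exp\Big(\frac1{1-q}\sum_{\gamma\in\Lambda}\e^\kappa(G(\alpha;\gamma))\,t^\gamma\Big)$.
\end{prop}

\begin{proof}
We first show that chains with $M$ not semisimple contribute nothing. Let $M'\neq M$ be the socle of $M$, and let $i$ be the least index with $M_i\not\subset M'$. Then
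$$
M_{i-1}\subset M_i\cap M'\subsetneq M_i,\qquad M_i\cap M'\ne0 .
$$
Deleting $M_{i-1}$ maps the chains for which the first inclusion is an equality bijectively to those for which it is strict; the inverse inserts $M_i\cap M'$. These conditions are constructible. Deletion is a morphism on strata, preserves automorphism groups and lowers $j$ by one. So the contributions cancel.

Let $\mathfrak S^j_\gamma\subset\mathfrak F^j_\gamma$ be the locus where $M$ is semisimple, and put
$$
Z(s):=1+\sum_\gamma\sum_j\binom sj\e^\kappa(\mathfrak S^j_\gamma)\,t^\gamma .
$$
Each coefficient is a polynomial in $s$, and we have to find $Z(-1)$.

For an integer $s\ge1$, the series $Z(s)$ counts semisimple objects with a chain of $s$ inclusions which need not be strict. Such an object is a sum $\bigoplus S_i\otimes U_i$ over finitely many distinct stable objects $S_i$, and the chain amounts to a chain of $s$ inclusions in each vector space $U_i$. The stack of objects $S\otimes U$, with $S$ of type $\gamma$ and with a chain in $U$ of given dimensions, is an \'etale locally trivial fibration over $G(\alpha;\gamma)$. Its fibre is the classifying stack of a parabolic subgroup of $\mathrm{GL}(U)$. The rational cohomology of this fibre is generated by the Chern classes of the globally defined bundles $(M_i/M_{i-1})_o$. So the direct images of $\QQ$ are constant, of Tate type and in even degrees, whether or not $G(\alpha;\gamma)$ has a universal family. Lemma \ref{lemconf} therefore gives
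\begin{equation}\label{eqZ}
Z(s)=\Exp\Big(\sum_{\gamma,m}c_m(s)\,\e^{\kappa^m}(G(\alpha;\gamma))\,t^{m\gamma}\Big),
\end{equation}
where $\sum c_m(s)t^m=\Log f^{(s)}$ and
$$
f^{(s)}=1+\sum_{m\ge1}\sum_j\binom sj\frac{\e_{\mathrm{Fl}(m,j)}}{\e_{\mathrm{GL}_m}}\,t^m .
$$
Here $\mathrm{Fl}(m,j)$ is the variety of chains of $j$ strict inclusions from $0$ to $\CC^m$.

The operations $\psi_m$ are $\QQ$-linear, so both sides of \eqref{eqZ} are coefficientwise polynomial in $s$. Hence \eqref{eqZ} also holds for $s=-1$. The sum $\sum_j(-1)^j\e_{\mathrm{Fl}(m,j)}$ is the M\"obius function of the lattice of subspaces, namely $(-1)^mq^{m(m-1)/2}$. By Euler's identity,
$$
f^{(-1)}=\sum_{m\ge0}\frac{t^m}{(1-q)\cdots(1-q^m)}=\Exp\Big(\frac t{1-q}\Big).
$$
Thus $c_1(-1)=1/(1-q)$ and $c_m(-1)=0$ for $m>1$, as required.
\end{proof}

\begin{theorem}\label{thmH}
For all $\mu>\alpha>0$,\\
\emph{(a)} $\displaystyle\sum_{\gamma\in\Lambda}\e_{G(\alpha;\gamma)}\,t^\gamma=(1-uv)\Log\Big(1+\sum_{\gamma\in\Lambda}B_\gamma t^\gamma\Big)$;\\
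\emph{(b)} $\e_{G(\alpha;n,d,k)}=(1+u)(1+v)\,\e_{G(\alpha;n,N,k)}$ for every $(n,d,k)\in\Lambda$.
\end{theorem}

\begin{proof}
Propositions \ref{propB} and \ref{propExp} with $\kappa=1$ give (a). For $\kappa\ne1$ they give $\e^\kappa(G(\alpha;\gamma))=0$, and (b) follows from Lemma \ref{lemdet}.
\end{proof}

\begin{rem}
As an example, take $\gamma=(2,3,1)$ and the critical value $\alpha=1$, and write $J=(1+u)(1+v)$. The only decomposition of $\gamma$ in $\Lambda$ is $(1,1,1)+(1,2,0)$. Formula \eqref{eqB} gives $J/(1-q)$ for each summand, and
$$
B_\gamma=\frac{J(1+q+q^2)}{1-q}+\frac{qJ^2}{(1-q)^2}.
$$
So $\e_{G(1;2,3,1)}=J(1+q+q^2)-J^2$. This agrees with \cite[Section 6]{ln2}, by which the space is the complement of $C\times C$ in a $\PP^2$-bundle over $C$.
\end{rem}

\section{Lifting bundles over division algebras}

\subsection{The set up}
In this section $K_0\supset\CC$ is a field and $R$ is a noetherian local $K_0$-algebra with residue field $K$. We assume that $K_0$ is algebraically closed in $K$. Put $U=C\setminus\{o\}$.

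Let $A$ be an Azumaya algebra of degree $e$ over $S=R$ or $K$. An {\it $A$-sheaf} is a coherent sheaf on $C_S$, flat over $S$, with a right action of $A$. It is an {\it $A$-bundle} if it is locally free over $\cO$; it is then locally projective over $\cA:=A\otimes\cO$. After an \'etale extension which splits $A$, an $A$-sheaf becomes $F^{\oplus e}$ for a sheaf $F$. We call the rank, degree and determinant of $F$ the {\it reduced} rank, degree and determinant. The last of these descends to an $S$-point of the Picard scheme of $C$. If this point comes from a $K_0$-point, we say that the $A$-sheaf has {\it constant determinant}.

Now let $A$ be defined over $K$. A {\it lift} of $A$ is an Azumaya $R$-algebra $\tilde A$ with an isomorphism $\tilde A\otimes K\simeq A$. Given a lift, an $A$-sheaf is {\it liftable} if it is the closed fibre of an $\tilde A$-sheaf with constant determinant. Let $\Gamma(\tilde A)$ be the subgroup of the Grothendieck group of $A$-sheaves generated by the liftable ones. It contains the classes $[\cA(lo)]$ for all $l\in\ZZ$.

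\subsection{Liftability depends only on the class}

\begin{lem}\label{lemU}
Let $A$ be a division algebra with a lift $\tilde A$. If two $A$-bundles $\cF$ and $\cG$ are isomorphic over $U$, and $\cG$ is liftable, then so is $\cF$.
\end{lem}

\begin{proof}
For large $l$ we have $\cF(-lo)\subset\cG$. The quotient is a module of finite length over $A[[z]]$, where $z$ is a local parameter at $o$. Since $A$ is a division algebra, this module has the form $\bigoplus_iA\otimes\cO_{j_io}$. A lift $\tilde\cG$ of $\cG$ is locally projective, so the quotient map lifts to a map $\tilde\cG\ra\bigoplus_i\tilde A\otimes\cO_{j_io}$. This is surjective by Nakayama's lemma. Its kernel has constant determinant and lifts $\cF(-lo)$.
\end{proof}

\begin{prop}\label{propclass}
Let $A$ be a division algebra with a lift $\tilde A$. Every $A$-bundle $\cF$ with $[\cF]\in\Gamma(\tilde A)$ is liftable.
\end{prop}

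\begin{proof}
We may assume $\cF\neq0$. Every $\tilde A$-sheaf is a quotient of a sum of copies of $\tilde A\otimes\cO(-lo)$, and the kernel is an $\tilde A$-bundle. So $\Gamma(\tilde A)$ is generated by liftable bundles, and we can write $[\cF]+[\cG]=[\cG']$ with liftable bundles $\cG$ and $\cG'$.

The ring $A\otimes\cO(U)$ is regular, so projective modules over it with the same class are stably isomorphic. After adding copies of $\cA$ to $\cG$ and $\cG'$, we therefore have $\cF\oplus\cG\simeq\cG'$ over $U$. Every extension
$$
\xi:\quad 0\ra\cF(-lo)\ra\cE\ra\cG\ra0
$$
splits over $U$. By Lemma \ref{lemU}, its middle term $\cE$ is liftable.

We claim that $\Ext^1(\cE,\cG)=0$ for large $l$ and general $\xi$. By Serre duality this means $\Hom(\cG,\cE)=0$. The condition is open and $K$ is infinite, so we may check the claim over $\bar K$. For large $l$ we have $\Hom(\cG,\cF(-lo))=0$. We then need $\varphi^*\xi\ne0$ for every non-zero $\varphi\in\End(\cG)$.

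The map $\varphi^*$ is dual to composition with $\varphi$ on $\Hom(\cF(-lo),\cG)$. Fix $l_0$ such that $\cHom_A(\cF,\cG)(l_0o)$ is globally generated. It has a section $\sigma$ with $\varphi\sigma\ne0$. Multiplying $\sigma$ by the sections of $\cO((l-l_0)o)$ shows that $\varphi^*$ has rank at least $l-l_0$. If $l-l_0\ge\dim\End(\cG)$, the kernels of the maps $\varphi^*$, for $[\varphi]\in\PP(\End(\cG))$, cannot fill the space of extensions. This proves the claim.

Choose lifts $\tilde\cE$ and $\tilde\cG$. Since $H^1(\cHom_A(\cE,\cG))=0$, the surjection $\cE\ra\cG$ lifts to a map $\tilde\cE\ra\tilde\cG$. This is surjective because $R$ is local and $C$ is proper. Its kernel has constant determinant and lifts $\cF(-lo)$.
\end{proof}

\subsection{Algebras of squarefree degree}
Let $A$ be a central division algebra over $K$ and $\cF\neq0$ an $A$-bundle with constant determinant. We call $(A,\cF)$ {\it good} if $[\cF]\in\Gamma(\tilde A)$ for some lift $\tilde A$. Note that the lift may depend on $\cF$.

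\begin{lem}\label{lemone}
Modulo the classes $[\cA(lo)]$, the class of $\cF$ is that of an $A$-bundle $\cI$ with constant determinant, reduced rank $e=\deg A$ and reduced degree $-e$.
\end{lem}

\begin{proof}
The spaces $\cF_o$ and $H^i(\cF)$ are free $A$-modules, so the reduced rank and degree of $\cF$ are multiples of $e$. Suppose that the reduced rank is at least $2e$, and choose $l$ with $\cF(lo)$ globally generated. Over $\bar K$, a general map $\cA\ra\cF(lo)$ corresponds to $e$ general sections of a globally generated bundle of rank at least $e+1$ on a curve. These are everywhere independent, so the cokernel is an $A$-bundle. By induction we reach an $A$-bundle $\cI$ of reduced rank $e$. Twisting $\cI$ by $\cO(o)$ raises its reduced degree by $e$ and changes its class by $[A\otimes\cO_o]=[\cA(o)]-[\cA]$.
\end{proof}

In particular $(A,\cF)$ is good if $A=K$. The next lemma goes back to Saltman \cite{sa}; we include a proof.

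\begin{lem}\label{lemsalt}
Let $A$ have prime degree $p$. Let $\tilde L$ be a finite \'etale $R$-algebra such that $L=\tilde L\otimes K$ is a maximal subfield of $A$. Then the inclusion $L\subset A$ lifts to an inclusion of $\tilde L$ in a lift $\tilde A$.
\end{lem}

\begin{proof}
Let $S/R$ be the $S_p$-Galois algebra associated with $\tilde L$, and let $R'$ be the ring of invariants of a $p$-cycle. Then $R'$ is \'etale of degree $(p-1)!$ over $R$, and $S\simeq\tilde L\otimes R'$ is cyclic over $R'$. Put $K'=R'\otimes K$. The algebra $A\otimes K'$ is a cyclic algebra $((S\otimes K)/K',c)$ for a unit $c$ of $K'$. Lift $c$ to a unit $\tilde c$ of the semilocal ring $R'$.

The corestriction of $(S/R',\tilde c)$ is a Brauer class $\beta$ of $R$. It is split by $\tilde L$ and reduces to $(p-1)!\,[A]=-[A]$. By \cite{ag}, a class split by $\tilde L$ is represented by an Azumaya algebra of degree $p$ containing $\tilde L$. Let $\tilde A$ be such a representative of $-\beta$. Its closed fibre is isomorphic to $A$, and by the Skolem--Noether theorem the isomorphism can be chosen to be the identity on $L$.
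\end{proof}

\begin{prop}\label{propprime}
If $A$ has prime degree $p$, then $(A,\cF)$ is good.
\end{prop}

\begin{proof}
Let $\cI$ be as in Lemma \ref{lemone}. As $C$ has genus one, $\chi(\cHom_A(\cI,\cA))=p^2>0$, so there is a non-zero map $\cI\ra\cA$. It is injective, since $A\otimes K(C)\subset A((z))$ is a division algebra. It suffices to find a lift of $A$ for which the cokernel $\cT$ is liftable.

The sheaf $\cT$ is torsion, and $H^0(\cT)\simeq A$ as a right $A$-module. This module is simple. Hence $\cT$ is annihilated by the ideal of a closed point $y\in C_K$, and the field $L=K(y)$ embeds in $\End_A(A)=A$. The reduced determinant of $\cT$ is $\cO\big(\frac p{[L:K]}\,y\big)$. It is constant, so it comes from a line bundle $M$ of degree $p$ on $C_{K_0}$.

Suppose that $[L:K]=p$. Then $y$ is the divisor of an element of $H^0(M)\otimes K$. Lift this element to $H^0(M)\otimes R$. Its divisor is $\Spec\tilde L$ for a finite \'etale $R$-algebra $\tilde L$ lifting $L$. Take $\tilde A\supset\tilde L$ as in Lemma \ref{lemsalt}. The $(\tilde L,\tilde A)$-bimodule $\tilde A$ is an $\tilde A$-sheaf supported on this divisor. It lifts $\cT$ and has reduced determinant $M$.

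Suppose that $L=K$. Since $\cO(py)\simeq M$, the point $y$ is algebraic over $K_0$, and so $y\in C(K_0)$. Then $\cT=A\otimes\cO_y$ is liftable for every lift of $A$. A lift exists by Lemma \ref{lemsalt}, applied to any lift of a maximal subfield.
\end{proof}

\begin{prop}\label{propprod}
Let $A=A_1\otimes A_2$, where the degrees $e_1,e_2$ are coprime. If $(A_1,\cF)$ and $(A_2,\cF)$ are good, then so is $(A,\cF)$.
\end{prop}

\begin{proof}
Note that restriction to $A_i$ raises the reduced determinant to a power, so it remains constant. Choose lifts with $[\cF]\in\Gamma(\tilde A_i)$ and put $\tilde A=\tilde A_1\otimes\tilde A_2$. The exact functor $\cG\mapsto\cG\otimes_KA_2$ takes liftable $A_1$-sheaves to liftable $A$-sheaves. Every $A_2$-bimodule over $K$ is a sum of copies of $A_2$, so
$$
\cF\otimes_KA_2=\cF\otimes_{A_2}(A_2\otimes_KA_2)\simeq\cF^{\oplus e_2^2}
$$
as $A$-sheaves. Thus $e_2^2[\cF]\in\Gamma(\tilde A)$. By symmetry $e_1^2[\cF]\in\Gamma(\tilde A)$, and hence $[\cF]\in\Gamma(\tilde A)$.
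\end{proof}

\section{Birational type of $G(\alpha;n,d,k)$}

In this section $n\ge1$, $0<k<d$, $\alpha>0$ and $(n-k)\alpha<d$. Let $N$ be a $K_0$-point of $\Pic^d(C)$ and let $X$ be the fibre of $G(\alpha;n,d,k)$ over $N$. By Proposition \ref{propFM}, $X$ parametrizes stable parabolic bundles $(F,W)$ with a fixed determinant $N'$. The corresponding stack $\mathfrak X$ is a $\mathbb G_m$-gerbe over $X$. It is open in a Grassmann bundle over the stack of bundles with determinant $N'$, so $X$ is geometrically integral.

We recall the usual description of the points of $X$ over a local ring $S$ (compare \cite{ks,hof}). A {\it stable pair} over an Azumaya $S$-algebra $A$ is an $A$-bundle $\cF$ with a direct summand $\cW$ of the $A$-module $\cF_o$ which, after splitting $A$, is Morita equivalent to a family in $\mathfrak X$. It defines by descent a point $x\in X(S)$, and $A=\End(T)$ for a vector bundle $T$ of weight one on the gerbe $x^*\mathfrak X$. Conversely, any $x$ and any such $T\neq0$ give a stable pair over $\End(T)$, by applying $\cHom(T,-)$ to the universal parabolic bundle.

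Over a field, all bundles of weight one are sums of copies of a single one, whose endomorphism algebra is a division algebra. Over a local ring, a bundle of weight one therefore embeds as a subbundle in any other of larger rank, since an embedding over the residue field can be lifted. Now $F_o$, $W$ and $H^1(F)$ are bundles of weight one and of ranks $d$, $k$ and $n$. The Euclidean algorithm gives:
\begin{equation}\label{eqg}
x^*\mathfrak X\ \text{carries a vector bundle of weight one and rank } g.
\end{equation}

\begin{theorem}\label{thmR}
If $g$ is squarefree, then\\
\emph{(1)} $G(\alpha;n,N,k)$ is retract rational;\\
\emph{(2)} the generic fibre of $\det:G(\alpha;n,d,k)\ra\Pic^d(C)$ is retract rational over the function field of $\Pic^d(C)$.
\end{theorem}

\begin{proof}
We show that $X$ is retract rational over $K_0$, which covers both statements. Embed a dense affine open subset of $X$ in an affine space $\mathbb A^m_{K_0}$. Let $R$ be the local ring of $\mathbb A^m_{K_0}$ at the generic point of this subset, so that $K=K_0(X)$. It suffices to extend the generic point $\Spec K\ra X$ to $\Spec R$. Indeed, such an extension is a rational map $\mathbb A^m\dashrightarrow X$ which restricts to the identity on a dense open subset of $X$.

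The generic point is given by a stable pair $(\cF,\cW)$ over a division algebra $A$. By \eqref{eqg} the degree of $A$ divides $g$. So $A$ is a tensor product of algebras of distinct prime degrees, and $(A,\cF)$ is good by Propositions \ref{propprime} and \ref{propprod}.

By Proposition \ref{propclass}, $\cF$ lifts to an $\tilde A$-bundle $\tilde\cF$ with constant determinant, which must be $N'$. Lifting an $A$-basis of $\cW$ gives a direct summand $\tilde\cW$ of $\tilde\cF_o$. Stability is an open condition and $R$ is local, so $(\tilde\cF,\tilde\cW)$ is a stable pair. It defines the required point of $X(R)$.
\end{proof}

For the rest of the paper $K_0=\CC$, so that $X=G(\alpha;n,N,k)$.

\begin{lem}\label{lemdense}
Let $A$ be a central division algebra of degree $g$ over a field $K\supset\CC$, and let $\cI$ be as in Lemma \ref{lemone}. Then every dense open subset $X^\circ\subset X$ has a $K$-point given by a stable pair $(\cF,\cW)$ over $A$ such that, for some vector bundle $F'$ on $C$,
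$$
\cF\simeq\cI\oplus(F'\otimes A)\quad\text{over }U.
$$
\end{lem}

\begin{proof}
Put $r=d/g$. Since $0<k<d$, we have $r\ge2$. Choose $F'$ of rank $r-1$ such that $\cF_1=\cI\oplus(F'\otimes A)$ has reduced determinant $N'$. This is possible because $g$ divides $n$ and $\Pic^0(C)$ is divisible.

Trivialize $\cF_1$ near $o$, and reglue it there by a product of elementary $r\times r$ matrices with entries in $A[z,z^{-1}]$. Let $\cW$ be spanned by the first $k/g$ vectors of the new basis at $o$. If we fix the positions of the entries and bound their degrees, we obtain a family of pairs with reduced determinant $N'$, parametrized by an affine space over $K$.

Over $\bar K$, every parabolic bundle $(F,W)$ of our type with determinant $N'$ occurs in one of these families. To see this, recall that a bundle on the affine curve $U$ is determined by its rank and determinant. So $F$ is obtained from the bundle corresponding to $\cF_1$ by changing the lattice at $o$. The degrees agree, so a suitable basis of the new lattice, adapted to $W$, is given by a matrix in $\mathrm{SL}_d(\bar K((z)))$. As $r\ge2$, this matrix is a product of elementary matrices of $g\times g$ blocks. Replacing their entries by sufficiently close Laurent polynomials changes neither the lattice nor $W$.

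Hence, in one of these affine spaces, the open set of stable pairs mapping to $X^\circ$ is non-empty. It has a $K$-point because $K$ is infinite.
\end{proof}

\begin{theorem}\label{thmS}
\emph{(1)} Whether $G(\alpha;n,N,k)$ is retract rational depends only on $C$ and $g$. If it is so for two coprime values of $g$, it is so for their product.\\
\emph{(2)} If $G(\alpha;n,N,k)$ is retract rational, then so is the quotient $M_g(\CC)^2/\!/\mathrm{PGL}_g$ of the space of pairs of $g\times g$ matrices by conjugation.
\end{theorem}

\begin{proof}
We show that $X$ is retract rational if and only if the following holds.
\begin{itemize}
\item[$(P_g)$] For every noetherian local $\CC$-algebra $R$, all pairs $(A,\cF)$ with $\deg A=g$ are good.
\end{itemize}

Suppose that the identity of a dense open set $X^\circ$ factors through an open subset of an affine space. Then $X^\circ(R)\ra X^\circ(K)$ is surjective. Given a pair with $\deg A=g$, replace the bundle by $\cI$ as in Lemma \ref{lemone}, and lift the point provided by Lemma \ref{lemdense} to $X^\circ(R)$. By \eqref{eqg}, the lifted point comes from a stable pair over an Azumaya algebra $\tilde A$ of degree $g$. Its closed fibre is the stable pair of Lemma \ref{lemdense}, since over $K$ a bundle of weight one is determined by its rank. By Lemma \ref{lemU}, the bundle $\cI\oplus(F'\otimes A)$ is liftable. Hence $[\cI]\in\Gamma(\tilde A)$, and $(P_g)$ holds.

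Conversely, let $e$ be the degree of the division algebra at the generic point of $X$. By \eqref{eqg}, $e$ divides $g$. There is a bundle of weight one and rank $e$ over a dense open subset of $X$. Applying Lemma \ref{lemdense} to this subset and to any division algebra of degree $g$ shows that $g$ divides $e$. So $e=g$, and if $(P_g)$ holds, the proof of Theorem \ref{thmR} applies.

Statement (1) now follows from Proposition \ref{propprod}.

For (2), embed $Y=M_g(\CC)^2/\!/\mathrm{PGL}_g$ in an affine space, and let $R$ be the local ring of that space at the generic point of $Y$. The residue field $K=\CC(Y)$ is the centre of the generic division algebra $A$ of degree $g$, which is generated by two generic matrices. By $(P_g)$ this algebra has a lift $\tilde A$. Lift the two generic matrices to $\tilde A$. Their invariants define a morphism $\Spec R\ra Y$ extending the generic point. So $Y$ is retract rational.
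\end{proof}

\begin{rem}\label{remlast}
The variety $M_g(\CC)^2/\!/\mathrm{PGL}_g$ is known to be retract rational when $g$ is squarefree or twice a squarefree number \cite{sa,fo}. To our knowledge the problem is open over $\CC$ for every other $g$. By Theorem \ref{thmS}(2), extending Theorem \ref{thmR} to any $g$ divisible by $8$ or by the square of an odd prime would settle a new case of it. The only other values left out by Theorem \ref{thmR} are $g=4m$ with $m$ odd and squarefree. By Theorem \ref{thmS}(1) these would all follow from the single type $(n,d,k)=(4,8,4)$, which we have not been able to decide.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ab} M. F. Atiyah and R. Bott: \emph{The Yang--Mills equations over Riemann surfaces}. Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{ag} M. Auslander and O. Goldman: \emph{The Brauer group of a commutative ring}. Trans. Amer. Math. Soc. 97 (1960), 367--409.

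\bibitem{bb} U. N. Bhosle and I. Biswas: \emph{Brauer group and birational type of moduli spaces of torsionfree sheaves on a nodal curve}. arXiv:1211.1074.

\bibitem{ek} R. Earl and F. Kirwan: \emph{The Hodge numbers of the moduli spaces of vector bundles over a Riemann surface}. Q. J. Math. 51 (2000), 465--483.

\bibitem{fo} E. Formanek: \emph{The center of the ring of $4\times4$ generic matrices}. J. Algebra 62 (1980), 304--319.

\bibitem{glm} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez: \emph{A power structure over the Grothendieck ring of varieties}. Math. Res. Lett. 11 (2004), 49--57.

\bibitem{ht} D. Hern\'andez Ruip\'erez and C. Tejero Prieto: \emph{Fourier--Mukai transforms for coherent systems on elliptic curves}. arXiv:math/0603249.

\bibitem{hof} N. Hoffmann: \emph{Rationality and Poincar\'e families for vector bundles with extra structure on a curve}. Int. Math. Res. Not. (2007).

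\bibitem{hol} Y. I. Holla: \emph{Poincar\'e polynomial of the moduli spaces of parabolic bundles}. Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 233--261.

\bibitem{ks} A. King and A. Schofield: \emph{Rationality of moduli of vector bundles on curves}. Indag. Math. 10 (1999), 519--535.

\bibitem{ln1} H. Lange and P. E. Newstead: \emph{Coherent systems on elliptic curves}. Internat. J. Math. 16 (2005), 787--805.

\bibitem{ln2} H. Lange and P. E. Newstead: \emph{Hodge polynomials and birational types of moduli spaces of coherent systems on elliptic curves}. arXiv:0810.1425.

\bibitem{ms} V. B. Mehta and C. S. Seshadri: \emph{Moduli of vector bundles on curves with parabolic structures}. Math. Ann. 248 (1980), 205--239.

\bibitem{mo} S. Mozgovoy: \emph{Poincar\'e polynomials of moduli spaces of stable bundles over curves}. arXiv:0711.0634.

\bibitem{mr} S. Mozgovoy and M. Reineke: \emph{On the number of stable quiver representations over finite fields}. arXiv:0708.1259.

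\bibitem{mu} S. Mukai: \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}. Nagoya Math. J. 81 (1981), 153--175.

\bibitem{ne} P. E. Newstead: \emph{Higher rank Brill--Noether theory and coherent systems: open questions}. arXiv:2108.08169.

\bibitem{sa} D. J. Saltman: \emph{Retract rational fields and cyclic Galois extensions}. Israel J. Math. 47 (1984), 165--215.

\bibitem{za} D. Zagier: \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}. Israel Math. Conf. Proc. 9 (1996), 445--462.

\end{thebibliography}

\end{document}
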